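\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pt}{\partial}
\newcommand{\di}{\,\mathrm d}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\it Step~#1.}\ }

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title[Elementary non-uniqueness for forced Vlasov-Poisson]{An elementary proof of non-uniqueness for the\\ forced one-dimensional Vlasov-Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iacobelli recently showed that, for each finite $p$, the forced Vlasov-Poisson equation on the line has two nonnegative solutions that start from zero and have spatial densities bounded in $L^p$. We give a short, self-contained proof that uses neither self-similar variables nor spectral theory. We prescribe a sequence of short pulses of alternating sign, and obtain the background by dividing them by the electric field they generate. The proof also gives more: one example works for all finite $p$ at once, and the solutions are compactly supported, with electric fields that are smooth up to the initial time.
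\end{abstract}

\maketitle

\section{Introduction}

\subsection{General overview}
In the Vlasov-Poisson system, electrons are accelerated by the field created by their own charge and by a given distribution of ions. Weak solutions are known to be unique under conditions on the spatial density. Loeper \cite{Loeper} treated bounded densities, Miot \cite{Miot} allowed $L^p$ norms growing linearly in $p$, and Hauray \cite{Hauray} proved weak-strong stability in one dimension. In the opposite direction, Majda, Majda and Zheng \cite{MMZ} found non-unique measure-valued solutions in one dimension. A recent preprint of Huang, Wu and Xiong \cite{HWX} obtains non-unique finite-energy solutions of the unforced three-dimensional system, by passing a perturbation from scale to scale during disjoint time windows.

This paper concerns the theorem of Iacobelli \cite{Iac} on the forced equation in one dimension. Her proof, the only one we know of, follows the self-similar instability scenario developed for fluids in \cite{JS,Vishik,ABC}. It reduces the eigenvalue problem for a localized two-stream profile to a compact operator, produces a positive eigenvalue, and makes this eigenvalue simple. It then follows the eigenvalue through two perturbations, one for the self-similar drift and one for a positive tail. Finally, Golovkin's identity \cite{Gol}, as revived by Dolce and Mescolini \cite{DM}, turns the unstable mode into two solutions.

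We keep Golovkin's identity and the idea of a positive tail. The construction of the unstable mode is replaced by a Neumann series and a sign check.

\subsection{The main result}
Let $\rho_f:=\int_\R f\di v$ and $\cT:=\pt_t+v\pt_x$. Given an ion density $\rho_i(t,x)$ and a source $S(t,x,v)$, we consider
\begin{equation}\label{eq:vp}
 \cT f+E[\rho_f-\rho_i]\,\pt_vf=S,
 \qquad
 E[q](x):=\frac12\int_\R\operatorname{sgn}(x-y)\,q(y)\di y .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\eta>0$. One can find a nonnegative $\rho_i\in C^\infty((0,1]\times\R)$, a source $S\in C([0,1];L^1(\R^2))$ with $S(0)=0$, and nonnegative distributional solutions $f_+\ne f_-$ of \eqref{eq:vp} with the properties below.
\begin{itemize}
\item[(i)] $f_\pm\in C([0,1];L^1(\R^2))$, $f_\pm(0)=0$, and $\rho_{f_\pm}\in L^\infty((0,1);L^p(\R))$ for every $p\in[1,\infty)$.
\item[(ii)] $f_\pm$ are smooth for $t>0$ and vanish outside a compact set, so all their velocity moments are finite. Moreover, $\int_\R(\rho_{f_\pm}-\rho_i)\di x=0$ at every time.
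\item[(iii)] The fields $E[\rho_{f_\pm}-\rho_i]$ and the difference $f_+-f_-$ are compactly supported and $C^\infty$ up to $t=0$.
\item[(iv)] $\|\rho_i(t)\|_{L^\infty}+\|\rho_{f_\pm}(t)\|_{L^\infty}\le Ct^{-2-\eta}$ for $0<t\le1$.
\end{itemize}
\end{theorem}

Parts (i) and (ii) contain the whole of \cite[Theorem~1.1]{Iac}, where the example depends on $p$. Parts (iii) and (iv) place our solutions at the border of the uniqueness criterion \cite[Theorem~A.1]{Iac}, which asks for a field in $L^1_tW^{1,\infty}_x$ and for $\int_0^1t\|\rho_f(t)\|_{L^\infty}\di t<\infty$. Since $\eta$ is arbitrary, they show again that the weight $t$ cannot be replaced by a higher power. The exact rate $t^{-2}$ is a separate statement \cite[Proposition~A.6]{Iac}, which we do not recover.

We now describe the proof. By Golovkin's identity, it is enough to find a background $\overline f$ and a perturbation $g\ne0$, both vanishing at $t=0$, such that
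\begin{equation}\label{eq:lin}
 \cT g+E\,\pt_v\overline f=0,\qquad E=E[\rho_g],\qquad |g|\le\overline f .
\end{equation}
We write $\overline f=\Omega+\phi$, where $\Omega$ is a fixed smooth tail whose only role is to dominate $g$. Instead of choosing $\phi$, we choose the product $\sigma=-E\phi$. The first equation in \eqref{eq:lin} becomes
\begin{equation}\label{eq:driven}
 \cT g+E\,\pt_v\Omega=\pt_v\sigma ,
\end{equation}
which is a regular linear equation with a given right-hand side. Having solved it, we define $\phi:=-\sigma/E$. The main thing to arrange is that $\phi\ge0$, that is, that $E$ and $\sigma$ have opposite signs on the support of $\sigma$.

We take for $\sigma$ a sum of short pulses with alternating signs, placed at times $t_n\downarrow0$. Each pulse creates a field of its own sign, which is constant on the support of the following pulse. A pulse is too short to feel its own field, and the older pulses are much weaker. Hence every pulse sits in a field of the opposite sign.

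Defining a coefficient by division, along time intervals that accumulate at zero, is a classical device in counterexamples to uniqueness for linear Cauchy problems \cite{Plis,CJS}. Physically, the mechanism is a parametric amplification of plasma oscillations by a time-dependent density, an effect known in beam physics \cite{PCI}. No result from the cited works is used in the proof.

\smallskip

Section~\ref{sec:linear} solves \eqref{eq:driven}, Section~\ref{sec:pulses} constructs $\sigma$ and determines the sign of $E$, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\subsection{AI declaration}
The construction and the text of this paper were produced by an AI system.

\section{The linearized equation around a positive tail}
\label{sec:linear}

We call a function of $(t,x)$ or of $(t,x,v)$, defined for $0\le t\le1$, \emph{admissible} if it is $C^\infty$, has compact support, and vanishes at $t=0$ together with all its derivatives. Its extension by zero to $t<0$ is then smooth. For $u=u(t,x)$ we write
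\[
 \|u\|_t:=\sup\{|u(s,x)|:0\le s\le t,\ x\in\R\},
\]
and $\pt$ stands for either $\pt_t$ or $\pt_x$.

\subsection{The field generated by free transport}

For admissible $Q=Q(t,x,v)$, set
\begin{align}
 \cI Q(t,x)
 &:=\int_0^t\!\int_\R(t-s)\,Q\bigl(s,x-(t-s)v,v\bigr)\di v\di s\label{eq:I1}\\
 &\phantom{:}=\int_0^t\!\int_\R Q\Bigl(s,z,\frac{x-z}{t-s}\Bigr)\di z\di s ,\label{eq:I2}
\end{align}
where the second line comes from the substitution $z=x-(t-s)v$. This is the kernel of the usual Volterra formulation of the linearized equation (see \cite{MV}, and \cite[Section~5]{Iac} for a self-similar version).

\begin{lemma}\label{lem:free}
Let $Q$ be admissible, and let $g$ solve $\cT g=\pt_vQ$ with $g(0)=0$. Then $g$ and $\cI Q$ are admissible, $\pt\,\cI Q=\cI\,\pt Q$, and
\[
 \int_\R\rho_g\di x=0,\qquad E[\rho_g]=\cI Q .
\]
\end{lemma}

\begin{proof}
With $Q$ extended by zero to negative times, we have
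\[
 g=\int_0^1(\pt_vQ)(t-r,x-rv,v)\di r,
 \qquad
 \cI Q=\int_0^1\!\int_\R r\,Q(t-r,x-rv,v)\di v\di r ,
\]
which gives admissibility and $\pt\,\cI Q=\cI\,\pt Q$. The compactly supported function $v\mapsto Q(t-r,x-rv,v)$ has derivative $(\pt_vQ-r\pt_xQ)(t-r,x-rv,v)$. Integrating in $v$ and $r$ gives $\rho_g=\pt_x\cI Q$. Since $\cI Q$ has compact support, the last two identities follow.
\end{proof}

\subsection{Choice of the tail}

Let $\omega(r):=e^{-1/r}$ for $r>0$ and $\omega(r):=0$ for $r\le0$, and define
\[
 \Omega(t,x,v):=t^2\,\omega(R),\qquad R:=1+t-(x-tv)^2-v^2 .
\]
On $[0,1]\times\R^2$ the function $\Omega$ is smooth and satisfies $0\le\Omega\le t^2$. On its support we have $|x-tv|+|v|\le2$ and $|v|\le3/2$. Since $\cT R=1$,
\[
 \cT\Omega=2t\,\omega(R)+t^2\omega'(R),
 \qquad
 \pt_v\Omega=2t^2\omega'(R)\bigl(t(x-tv)-v\bigr).
\]
As $\omega'\ge0$, and $R\ge1/2$ when $|x|,|v|\le1/4$, we obtain
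\begin{equation}\label{eq:tail}
 |\pt_v\Omega|\le4\,\cT\Omega\ \text{ everywhere},
 \qquad
 \cT\Omega\ge2e^{-2}t\ \text{ for }|x|,|v|\le\tfrac14 .
\end{equation}

\begin{prop}\label{prop:linear}
Let $\sigma$ be admissible and supported in $\{|x|,|v|\le1/4\}$, and put $E_0:=\cI\sigma$. There is an admissible $g$, with $\int_\R\rho_g\di x=0$ and with admissible field $E=E[\rho_g]$, that solves \eqref{eq:driven}. For $0\le t\le1$ and an absolute constant $C$,
\begin{equation}\label{eq:compare}
 \|E-E_0\|_t\le t^4\|E_0\|_t,
 \qquad
 \|\pt E\|_t\le C\bigl(\|\pt E_0\|_t+\|E_0\|_t\bigr).
\end{equation}
In addition, $\delta|g|\le\Omega$ for some $\delta>0$.
\end{prop}

\begin{proof}
\step{1}
For admissible $u=u(t,x)$, the function $\cK u:=\cI(u\Omega)$ is admissible and supported in $\{|x|\le4\}$. By \eqref{eq:I1},
\begin{equation}\label{eq:K}
 \|\cK u\|_t\le3\|u\|_t\int_0^t(t-s)s^2\di s=\frac{t^4}4\|u\|_t .
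\end{equation}
Let $\|u\|_{k,t}$ be the sum of the norms $\|\cdot\|_t$ of the derivatives of $u$ of order at most $k$. Since derivatives commute with $\cI$, the Leibniz rule gives $\|\cK u\|_{k,t}\le C_k\int_0^t\|u\|_{k,s}\di s$. Hence $\|\cK^jE_0\|_{k,1}\le C_k^j\|E_0\|_{k,1}/j!$, and the series
\[
 E:=\sum_{j\ge0}(-\cK)^jE_0
\]
converges in every $C^k$. Its sum is admissible and satisfies $E=E_0-\cK E$.

Summing \eqref{eq:K} over $j\ge1$ gives the first bound in \eqref{eq:compare}. The second follows from
\[
 \pt E=\pt E_0-\cK\,\pt E-\cI(E\,\pt\Omega),
\]
because $\|\cK\,\pt E\|_t\le\frac14\|\pt E\|_t$ and $\|\cI(E\,\pt\Omega)\|_t\le C\|E\|_t\le2C\|E_0\|_t$.

\step{2}
Let $g$ be given by Lemma~\ref{lem:free} with $Q=\sigma-E\Omega$. Then $g$ solves \eqref{eq:driven}, $\int_\R\rho_g\di x=0$, and $E[\rho_g]=E_0-\cK E=E$.

We have $|\pt_v\sigma|\le t\|\pt_t\pt_v\sigma\|_{L^\infty}$, so \eqref{eq:tail} and the support assumption give, for some $\delta>0$,
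\[
 |\cT g|\le|\pt_v\sigma|+\|E\|_{L^\infty}|\pt_v\Omega|\le\delta^{-1}\,\cT\Omega .
\]
Thus $\Omega\pm\delta g$ vanish at $t=0$ and are nondecreasing along the characteristics of $\cT$. They are therefore nonnegative.
\end{proof}

\section{Construction of the pulses}
\label{sec:pulses}

Fix $\alpha\ge1$. Choose $\theta\in C_c^\infty((-1,1)^2)$ with $\theta\ge0$ and $\iint\theta=1$, and choose $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. In this section $C$ may depend on $\alpha,\theta,\chi$, but not on the integers $m,n,N$.

For $n\ge5$, the time, duration, width and velocity spread of the $n$-th pulse are
\[
 t_n:=n^{-\alpha},\qquad \tau_n:=\frac{t_n}{n^4},\qquad
 \ell_n:=2^{-n},\qquad V_n:=\frac{n^2\ell_n}{t_n},
\]
so that $\tau_nV_n=\ell_n/n^2$. We set $t_n^\pm:=t_n\pm\tau_n$, $B_n:=[t_n^-,t_n^+]\times[-\ell_n,\ell_n]$, and
\[
 \theta_n(t,x):=\frac1{\tau_n\ell_n}\,\theta\Bigl(\frac{t-t_n}{\tau_n},\frac x{\ell_n}\Bigr),
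 \qquad
 \sigma_n(t,x,v):=\theta_n(t,x)\,\chi\Bigl(\frac v{V_n}\Bigr).
\]
Note that pulse $n+1$ comes before pulse $n$. Their time intervals are disjoint, since $t_{n+1}\le\frac n{n+1}t_n$ gives
\begin{equation}\label{eq:gap}
 t_n^--t_{n+1}^+\ge\frac{t_n}{n+1}-\frac{2t_n}{n^4}\ge\frac{t_n}{2(n+1)} .
\end{equation}

\begin{lemma}\label{lem:pulse}
For $n\ge5$, the fields $\Theta_n:=\cI\sigma_n$ satisfy:
\begin{itemize}
\item[(i)] $0\le\Theta_n\le1$, $|\pt_t\Theta_n|\le C/\tau_n$ and $|\pt_x\Theta_n|\le C/\ell_n$ everywhere;
\item[(ii)] $\Theta_n=0$ for $t\le t_n^-$, and $\Theta_n\le C/n^2$ for $t\le t_n^+$;
\item[(iii)] $\Theta_{n+1}=1$ on $B_n$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:I2},
\begin{equation}\label{eq:Theta}
 \Theta_n(t,x)=\int_0^t\!\int_\R\theta_n(s,z)\,\chi\Bigl(\frac{x-z}{(t-s)V_n}\Bigr)\di z\di s .
\end{equation}
Hence $0\le\Theta_n\le\iint\theta_n=1$. The same formula holds for $\pt\Theta_n$ with $\pt\theta_n$ in place of $\theta_n$, so $|\pt\Theta_n|\le\|\pt\theta_n\|_{L^1(\R^2)}$. This proves (i).

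The first claim in (ii) is clear from \eqref{eq:Theta}. For $t\le t_n^+$, formula \eqref{eq:I1} gives
\[
 \Theta_n\le\frac{\|\theta\|_{L^\infty}}{\tau_n\ell_n}\cdot4V_n\cdot\frac{(2\tau_n)^2}2
 =\frac{8\|\theta\|_{L^\infty}}{n^2}.
\]

For (iii), let $(t,x)\in B_n$ and $(s,z)\in B_{n+1}$. By \eqref{eq:gap},
\[
 (t-s)V_{n+1}\ge\frac{n+1}2\,\ell_{n+1}\ge3\ell_{n+1}=\ell_n+\ell_{n+1}\ge|x-z| .
\]
So, in formula \eqref{eq:Theta} for $\Theta_{n+1}(t,x)$, the factor $\chi$ equals $1$ on the whole support of $\theta_{n+1}$.
\end{proof}

For a large integer $N$, we now define
\begin{equation}\label{eq:sigma}
 \sigma:=\sum_{n\ge N}\frac{(-1)^n}{n!}\,\sigma_n .
\end{equation}
The derivatives of $\sigma_n$ of order $k$ are bounded by $C_k^n$, so the series converges in every $C^k$ and $\sigma$ is admissible. If $N$ is large, $\sigma$ is supported in $\{|x|,|v|\le1/4\}$. Let $g$, $E$ and $\delta$ be given by Proposition~\ref{prop:linear}.

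\begin{prop}\label{prop:sign}
If $N$ is large enough, then for every $n\ge N$ we have, on $B_n$,
\begin{equation}\label{eq:sign}
 (-1)^{n+1}E\ge\frac1{2\,(n+1)!},
 \qquad
 |\pt_tE|\le\frac C{n!\,\tau_n},
 \qquad
 |\pt_xE|\le\frac C{n!\,\ell_n}.
\end{equation}
\end{prop}

\begin{proof}
For $t\le t_n^+$ the later pulses have not started, so
\[
 E_0=\frac{(-1)^n}{n!}\,\Theta_n+\frac{(-1)^{n+1}}{(n+1)!}\,\Theta_{n+1}
 +\sum_{m\ge n+2}\frac{(-1)^m}{m!}\,\Theta_m .
\]
By Lemma~\ref{lem:pulse}(i)--(ii), the first term and the last sum are bounded by $C/(n\,(n+1)!)$. In particular, $\|E_0\|_{t_n^+}\le C/(n+1)!$. Since $t_n^+\le2/n$, the first bound in \eqref{eq:compare} shows that $E-E_0$ is also bounded by $C/(n\,(n+1)!)$ for $t\le t_n^+$. Using Lemma~\ref{lem:pulse}(iii), we conclude that
\[
 \bigl|(-1)^{n+1}(n+1)!\,E-1\bigr|\le\frac Cn\qquad\text{on }B_n .
\]
This gives the first inequality in \eqref{eq:sign} as soon as $N\ge2C$.

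Next, the ratios $\tau_m/\tau_{m+1}$ and $\ell_m/\ell_{m+1}$ are bounded, so Lemma~\ref{lem:pulse}(i) gives
\[
 \|\pt_tE_0\|_{t_n^+}\le\sum_{m\ge n}\frac C{m!\,\tau_m}\le\frac C{n!\,\tau_n},
 \qquad
 \|\pt_xE_0\|_{t_n^+}\le\sum_{m\ge n}\frac C{m!\,\ell_m}\le\frac C{n!\,\ell_n}.
\]
The second bound in \eqref{eq:compare} transfers these estimates to $E$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

It remains to divide $\sigma$ by $E$ and to apply Golovkin's identity \cite{Gol,DM}, which we use as in \cite[Section~6]{Iac}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\alpha:=\max\{1,7/\eta\}$, and fix $N$ as in Proposition~\ref{prop:sign}.

\step{1}
For $n\ge N$, define $\phi_n:=\sigma_n/(n!\,|E|)$ on $B_n\times\R$ and $\phi_n:=0$ elsewhere, and set
\[
 \phi:=\sum_{n\ge N}\phi_n,\qquad\overline f:=\Omega+\phi .
\]
By \eqref{eq:sign}, each $\phi_n$ is smooth and nonnegative, and $E\phi_n=-(-1)^n\sigma_n/n!$. The sum is locally finite for $t>0$, so $\phi$ is smooth there and $E\phi=-\sigma$. Equation \eqref{eq:driven} therefore becomes
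\begin{equation}\label{eq:mode}
 \cT g+E\,\pt_v\overline f=0 .
\end{equation}
We now set
\[
 f_\pm:=\overline f\pm\delta g,\qquad
 \rho_i:=\rho_{\overline f},\qquad
 S:=\cT\overline f+\delta^2E\,\pt_vg .
\]
These functions are smooth for $t>0$ and vanish outside a compact set. Since $\delta|g|\le\Omega\le\overline f$, we have $0\le f_\pm\le2\overline f$ and $\rho_i\ge0$. The charges $\rho_{f_\pm}-\rho_i=\pm\delta\rho_g$ have zero integral, and their fields are $\pm\delta E$. As $g$ and $E$ are admissible, this proves (ii) and (iii).

For $t>0$, \eqref{eq:mode} gives
\[
 \cT f_\pm\pm\delta E\,\pt_vf_\pm
 =\cT\overline f\pm\delta\bigl(\cT g+E\,\pt_v\overline f\bigr)+\delta^2E\,\pt_vg=S ,
\]
so both functions solve \eqref{eq:vp} classically, with the same $\rho_i$ and $S$. They differ at every time $t_n$, $n\ge N$, because $E\ne0$ on $B_n$.

\step{2}
The support of $\sigma_n$ lies in $B_n\times[-2V_n,2V_n]$. There $|v|\le2\ell_n/\tau_n$, so the definition of $\sigma_n$ and \eqref{eq:sign} give
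\[
 \sigma_n\le\frac C{\tau_n\ell_n},\qquad
 |\cT\sigma_n|\le\frac C{\tau_n^2\ell_n},\qquad
 \frac1{n!\,|E|}\le Cn,\qquad
 \frac{|\cT E|}{|E|}\le\frac{Cn}{\tau_n}.
\]
By the quotient rule,
\[
 \phi_n\le\frac{Cn}{\tau_n\ell_n},
 \qquad
 |\cT\phi_n|\le\frac{Cn^2}{\tau_n^2\ell_n}.
\]
At each time $\phi_n$ is supported in a rectangle of area $8\ell_nV_n$. Hence, uniformly in $t$,
\begin{gather}
 \|\phi_n(t)\|_{L^1}+\|\cT\phi_n(t)\|_{L^1}
 \le\frac{Cn^2V_n}{\tau_n^2}=Cn^{12+3\alpha}\,2^{-n},\label{eq:mass}\\
 \|\rho_{\phi_n}(t)\|_{L^\infty}\le\frac{CnV_n}{\tau_n\ell_n}=Cn^{7+2\alpha},
 \qquad
 \|\rho_{\phi_n}(t)\|_{L^p}\le Cn^{7+2\alpha}\,2^{-n/p}.\label{eq:density}
\end{gather}

\step{3}
At any time at most one $\phi_n$ is nonzero, and its index tends to infinity as $t\to0^+$. By \eqref{eq:mass}, $\phi(t)$ and $\cT\phi(t)$ tend to zero in $L^1(\R^2)$. The remaining terms $\Omega$, $\cT\Omega$, $g$ and $E\,\pt_vg$ are smooth and compactly supported on $[0,1]\times\R^2$, and they vanish at $t=0$. Therefore
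\[
 f_\pm,\,S\in C([0,1];L^1(\R^2)),\qquad f_\pm(0)=S(0)=0 .
\]
The fields are bounded, so in the weak formulation on $(\varepsilon,1)\times\R^2$ we may let $\varepsilon\to0^+$. The boundary term at $t=\varepsilon$ tends to zero, and $f_\pm$ are distributional solutions with zero initial datum.

Finally, $0\le\rho_{f_\pm}\le2\rho_i=2\rho_\Omega+2\rho_\phi$, and $\rho_\Omega$ is bounded with compact support. For each finite $p$, the second bound in \eqref{eq:density} is uniform in $n$, which completes the proof of (i). For $t\in[t_n^-,t_n^+]$ we have $n^{7+2\alpha}=t_n^{-2-7/\alpha}\le Ct^{-2-\eta}$, so the first bound in \eqref{eq:density} gives (iv).
\end{proof}

\end{document}
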